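\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{teo}{Theorem}
\newtheorem{propo}{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\title[Arbitrarily many limit tori in quadratic vector fields]{Arbitrarily many normally hyperbolic limit tori in 3D quadratic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_h(m)$ be the supremum of the number of normally hyperbolic limit tori of polynomial vector fields of degree at most $m$ in $\R^3$. Arakaki, Gouveia, and Novaes proved, with computer assistance, that $N_h(2)\geqslant 3$, $N_h(3)\geqslant 5$, $N_h(4)\geqslant 7$, and $N_h(5)\geqslant 13$. We give a short proof of these bounds by showing that $N_h(m)=\infty$ for every $m\geqslant 2$. The proof applies first order averaging to a single explicit family of quadratic vector fields, and every computation is done by hand. The tori correspond to the critical points of the Bessel function $J_0$.
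\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th Problem asks how many limit cycles a planar polynomial vector field of given degree can have. Novaes and Pereira \cite{NP} posed the corresponding question in $\R^3$ for isolated invariant tori, also called \emph{limit tori}. The counterparts of hyperbolic limit cycles are the \emph{normally hyperbolic} limit tori, which survive small perturbations of the vector field \cite{Fenichel}. Writing $\tau_h(X)$ for the number of such tori of a vector field $X$, one sets
\[
N_h(m)=\sup\{\tau_h(X): X \text{ is a polynomial vector field in } \R^3,\ \deg X\leqslant m\}.
\]

The usual way to bound $N_h(m)$ from below is the averaging method. It replaces a three-dimensional system by a planar \emph{guiding system}, whose hyperbolic limit cycles give rise to invariant tori. This principle goes back to Bogoliubov and Mitropolsky \cite{BM} and Hale \cite{Hale}. The version that we use, which includes normal hyperbolicity, is due to Pereira, Novaes, and C\^andido \cite{PNC}.

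In this way, it was shown in \cite{NP} that $N_h(m)$ grows at least cubically in $m$. Arakaki and Novaes \cite{AN} proved that $N_h(m+1)>N_h(m)$ whenever $N_h(m)$ is finite. For low degrees, the best bounds known to us are those of Arakaki, Gouveia, and Novaes \cite{AGN}, whose main theorem states that
\begin{equation}\label{eq:AGN}
N_h(2)\geqslant 3,\qquad N_h(3)\geqslant 5,\qquad N_h(4)\geqslant 7,\qquad N_h(5)\geqslant 13.
\end{equation}
Their proof uses a different family for each degree. It combines averaging of orders one and two with degenerate Hopf bifurcations, and it requires interval arithmetic and the machine computation of up to thirteen Lyapunov coefficients. The finiteness of $N_h(m)$ is stated there as an open question. More recently, Novaes and Pereira \cite{NP26} showed that the number of normally hyperbolic tori of codimension at least two is unbounded in sufficiently high degree. That result does not cover $N_h(m)$, which counts tori of codimension one.

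\subsection{Goal and main results}
Our goal is a proof of \eqref{eq:AGN} that can be checked by hand. The argument also settles the finiteness question.

\begin{main}\label{thm:main}
$N_h(m)=\infty$ for every $m\geqslant 2$. In particular, the four inequalities \eqref{eq:AGN} hold.
\end{main}

All the tori are found in the quadratic family
\begin{equation}\label{eq:family}
\begin{aligned}
\dot x&=-yz+\e^2xz-\e^3y(1+x),\\
\dot y&=xz+\e^2yz+\e^3x(1+x),\\
\dot z&=\tfrac12\e^2(1-x^2-y^2)+\e^3xz,
\end{aligned}
\end{equation}
where $\e>0$ is small.

The reason for this choice is the following. Without the terms in $\e^3$, the orbits near the circle $\{x^2+y^2=1,\ z=0\}$ swing back and forth along it. Their angular position is approximately $\varphi+r\sin\theta$, where $\theta$ is the phase of the swing, and the amplitude $r$ may be many full turns when $\e$ is small. On such an orbit the monomial $x$ is approximately $\cos(\varphi+r\sin\theta)$, whose average is $J_0(r)\cos\varphi$. Hence the terms in $\e^3$ produce a guiding system that oscillates in $r$. It has infinitely many limit cycles that are exact circles, so no bifurcation analysis is needed. The guiding systems in \cite{AGN}, by contrast, are polynomial.

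The passage from limit cycles to tori is the same as in \cite{AGN,NP}. The idea of obtaining many limit cycles from an average that is a Bessel function is also known: Hochstadt and Stephan \cite{HS} used it for the non-polynomial equation $\ddot x+\mu\sin\dot x+x=0$. What we add is a way to produce such an average from a quadratic vector field.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the averaging theorem and proves the properties of $J_0$ that we need. Section~\ref{sec:first} computes the guiding system of \eqref{eq:family}. Section~\ref{sec:bounds} finds its circular limit cycles and proves Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Averaging theory}
Let $\s^1=\R/2\pi\mathbb{Z}$ and let $D\subset\R^2$ be open. Consider an equation in the standard form
\begin{equation}\label{eq:standard}
\frac{d\x}{d\theta}=\e F_1(\theta,\x)+\e^2\tilde F(\theta,\x,\e),\qquad (\theta,\x,\e)\in\s^1\times D\times[0,\e_0],
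\end{equation}
with $F_1$ and $\tilde F$ smooth. Adding the equation $\theta'=1$ turns it into an autonomous system on the extended phase space $\s^1\times D$. Its first order guiding system is
\begin{equation}\label{eq:average}
\dot\x=\frac1{2\pi}\int_{-\pi}^{\pi}F_1(\theta,\x)\,d\theta.
\end{equation}

\begin{teo}[{\cite[Theorem A]{PNC}, first order case}]\label{teo:avg}
Let $D$ be an open disc, and let $\gamma\subset D$ be an attracting hyperbolic limit cycle of \eqref{eq:average}. For every sufficiently small $\e>0$, equation \eqref{eq:standard} has an attracting normally hyperbolic invariant torus in $\s^1\times D$, and this torus converges to $\s^1\times\gamma$ as $\e\to0$.
\end{teo}

An attracting normally hyperbolic torus is the largest invariant set in some neighborhood of itself, so it is a limit torus. As usual, we use that normal hyperbolicity is preserved by smooth changes of coordinates and reparametrizations of time (see, for instance, \cite[Section 2]{NP26}).

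\subsection{The Bessel function}
We write $J=J_0$ for the entire function
\[
J(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\cos(r\sin\theta)\,d\theta.
\]
Differentiating under the integral sign and then integrating by parts gives
\begin{equation}\label{eq:parts}
-J'(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\sin\theta\,\sin(r\sin\theta)\,d\theta
=\frac1{2\pi}\int_{-\pi}^{\pi}r\cos^2\theta\,\cos(r\sin\theta)\,d\theta.
\end{equation}
Since $\cos^2\theta=1-\sin^2\theta$, the last expression equals $r(J(r)+J''(r))$. This is Bessel's equation
\begin{equation}\label{eq:bessel}
J''+\frac{J'}{r}+J=0,\qquad r>0.
\end{equation}
The next facts are classical.

\begin{propo}\label{prop:bessel}
The function $J$ has infinitely many positive critical points. At each such point $\rho$, one has $0<|J(\rho)|<1$ and $J''(\rho)=-J(\rho)$.
\end{propo}

\begin{proof}
By \eqref{eq:bessel}, the function $h=\sqrt r\,J$ solves $h''+\big(1+\frac1{4r^2}\big)h=0$. Sturm comparison with $\sin r$ shows that $J$ has infinitely many positive zeros, and Rolle's theorem gives infinitely many positive critical points.

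Let $\rho$ be one of them. Equation \eqref{eq:bessel} gives $J''(\rho)=-J(\rho)$. If $J(\rho)=0$, uniqueness of solutions of \eqref{eq:bessel} would force $J\equiv0$, whereas $J(0)=1$. Finally, $|J(\rho)|<1$ because $|\cos(\rho\sin\theta)|<1$ for all but finitely many $\theta\in[-\pi,\pi]$.
\end{proof}

\section{First order analysis of the quadratic family}\label{sec:first}

For $\e>0$, we introduce coordinates $(u,v,\varphi)\in\R^2\times\s^1$ by
\begin{equation}\label{eq:coords}
w:=x+iy=e^{\e^2u+i(\varphi+u)},\qquad z=\e^2v.
\end{equation}
This is a diffeomorphism onto the complement of the $z$-axis, with inverse $u=\e^{-2}\log|w|$, $v=\e^{-2}z$, $\varphi=\arg w-u$. For $(u,v)\neq(0,0)$, we further write
\begin{equation}\label{eq:polar}
u=r\sin\theta,\qquad v=r\cos\theta,\qquad r>0,\quad \theta\in\s^1.
\end{equation}

\begin{propo}\label{prop:guiding}
Let $0<a<b$. For all sufficiently small $\e>0$, the angle $\theta$ can be taken as the time of system \eqref{eq:family} in the region $a\leqslant r\leqslant b$. The resulting equation for $(r,\varphi)$ is in the standard form \eqref{eq:standard}, and its guiding system is
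\begin{equation}\label{eq:guiding}
\dot r=-J'(r)\cos\varphi,\qquad \dot\varphi=1+J(r)\cos\varphi.
\end{equation}
\end{propo}

\begin{proof}
The first two equations of \eqref{eq:family} say that
\[
\dot w/w=\e^2z+i\big(z+\e^3(1+x)\big),
\]
while \eqref{eq:coords} gives $\dot w/w=\e^2\dot u+i(\dot u+\dot\varphi)$. Hence $\dot u=z$ and $\dot\varphi=\e^3(1+x)$. In the time $\e^2t$, system \eqref{eq:family} therefore reads
\[
u'=v,\qquad v'=\frac{1-e^{2\e^2u}}{2\e^2}+\e xv,\qquad \varphi'=\e(1+x),
\]
where $x=e^{\e^2u}\cos(\varphi+u)$. The right-hand sides extend analytically to $\e=0$, and
\[
v'+u=\e v\cos(\varphi+u)+O(\e^2),\qquad \varphi'=\e\big(1+\cos(\varphi+u)\big)+O(\e^2).
\]
By \eqref{eq:polar} and $u'=v$,
\[
r'=(v'+u)\cos\theta,\qquad \theta'=1-\frac{(v'+u)\sin\theta}{r}=1+O(\e).
\]
Thus $\theta'>0$ on the compact region $a\leqslant r\leqslant b$ when $\e$ is small. Dividing by $\theta'$, we obtain
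\begin{equation}\label{eq:reduced}
\begin{aligned}
\frac{dr}{d\theta}&=\e\, r\cos^2\theta\,\cos(\varphi+r\sin\theta)+O(\e^2),\\
\frac{d\varphi}{d\theta}&=\e\big(1+\cos(\varphi+r\sin\theta)\big)+O(\e^2).
\end{aligned}
\end{equation}
Each remainder is $\e^2$ times an analytic function of $(\theta,r,\varphi,\e)$ that is $2\pi$-periodic in $\theta$ and in $\varphi$. So \eqref{eq:reduced} is in the standard form.

To average over $\theta$, expand
\[
\cos(\varphi+r\sin\theta)=\cos\varphi\,\cos(r\sin\theta)-\sin\varphi\,\sin(r\sin\theta).
\]
The last term is odd in $\theta$ and contributes to neither average. By \eqref{eq:parts} and the definition of $J$, the two averages are $-J'(r)\cos\varphi$ and $1+J(r)\cos\varphi$.
\end{proof}

\section{Lower bounds for $N_h(m)$}\label{sec:bounds}

From now on, we regard $(r,\varphi)$ as polar coordinates in a plane.

\subsection{Limit cycles of the guiding system}

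\begin{propo}\label{prop:cycles}
For each positive critical point $\rho$ of $J$, the circle $r=\rho$ is an attracting hyperbolic limit cycle of \eqref{eq:guiding}.
\end{propo}

\begin{proof}
Let $c=J(\rho)$. By Proposition~\ref{prop:bessel}, $0<|c|<1$ and $J''(\rho)=-c$. On the circle we have $\dot r=0$ and $\dot\varphi=1+c\cos\varphi>0$, so it is a periodic orbit. Nearby orbits solve
\[
\frac{dr}{d\varphi}=\frac{-J'(r)\cos\varphi}{1+J(r)\cos\varphi}.
\]
The derivative of the right-hand side with respect to $r$, at $r=\rho$, is $c\cos\varphi/(1+c\cos\varphi)$. Hence the return map has derivative $e^{\lambda}$ at $\rho$, where
\[
\lambda=\int_{-\pi}^{\pi}\frac{c\cos\varphi}{1+c\cos\varphi}\,d\varphi
=\int_{-\pi}^{\pi}c\cos\varphi\,d\varphi-\int_{-\pi}^{\pi}\frac{c^2\cos^2\varphi}{1+c\cos\varphi}\,d\varphi.
\]
The first integral on the right is zero and the second is positive. Therefore $\lambda<0$.
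\end{proof}

\subsection{Quadratic systems}

\begin{teo}\label{teo:quadratic}
For every integer $k\geqslant1$ there is $\e_k>0$ such that, for $0<\e<\e_k$, the quadratic system \eqref{eq:family} has at least $k$ attracting normally hyperbolic limit tori.
\end{teo}

\begin{proof}
By Proposition~\ref{prop:bessel}, we can choose positive critical points $\rho_1<\dots<\rho_k$ of $J$. Apply Proposition~\ref{prop:guiding} with $0<a<\rho_1$ and $b>\rho_k$.

To have an equation on the whole disc $D=\{r<b\}$, multiply the right-hand side of \eqref{eq:reduced} by a smooth function of $r$ that has compact support in $(a,b)$ and equals $1$ on an open interval $I\supset[\rho_1,\rho_k]$, and extend it by zero. For $r\in I$, this changes neither the equation nor its guiding system.

By Proposition~\ref{prop:cycles}, Theorem~\ref{teo:avg} applies to each of the $k$ circles $r=\rho_j$. For all small $\e>0$, we obtain $k$ attracting normally hyperbolic invariant tori, the $j$th of which converges to $\s^1\times\{r=\rho_j\}$ as $\e\to0$. When $\e$ is small enough, they are pairwise disjoint and lie in the region $r\in I$. There, our equation differs from \eqref{eq:family} only by the change of coordinates \eqref{eq:coords}--\eqref{eq:polar} and a positive reparametrization of time. Hence their images are $k$ distinct attracting normally hyperbolic limit tori of \eqref{eq:family}.
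\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $m\geqslant2$ and every $k\geqslant1$, the definition of $N_h$ and Theorem~\ref{teo:quadratic} give $N_h(m)\geqslant N_h(2)\geqslant k$.
\end{proof}

\begin{obs}
The conclusion is the same if the degree is required to be exactly $m\geqslant3$. Indeed, for fixed $\e\in(0,\e_k)$, the $k$ tori persist \cite{Fenichel} when a sufficiently small multiple of $z^m$ is added to the last equation of \eqref{eq:family}. Note also that $\e_k$ depends on $k$: we do not claim that a single vector field has infinitely many limit tori.
\end{obs}

\end{document}
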